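# Real Hamiltonian Forms of Affine Toda Models: Classification and Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the 1+1-dimensional affine Toda field theory (ATFT) of an arbitrary simple Lie algebra we find all real Hamiltonian forms (RHF) defined by pointwise involutions, and we decide which of them have a stable vacuum. Each form with a vacuum corresponds to an involution $\sigma$ of the extended Dynkin diagram. The vacuum is Lyapunov stable in $H^1\times L^2$ if and only if $\sigma$ lies in the Weyl group. In particular, the known indefinite form of $\mathbf E_7$ is stable, while that of $\mathbf E_6$ is unstable. Stability follows from new integrals of motion, and instability is proved by the dressing method.

*Key words:* affine Toda field theories; real Hamiltonian forms; integrals of motion; stability

## 1 Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$ with Cartan subalgebra $\mathfrak h$. We regard roots as elements of $\mathfrak h$ through the invariant form $(\,,)$, with $(\alpha,\alpha)=2$ for long roots. Their real span is $\mathbb E$. The simple roots and the minimal root form the set $\pi_{\mathfrak g}=\{\alpha_0,\dots,\alpha_r\}$. They satisfy $\sum n_j\alpha_j=0$ with $n_0=1$, and $h=\sum n_j$ is the Coxeter number. Take a Weyl basis with $[E_\alpha,E_{-\alpha}]=\alpha$ and put
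$$\Lambda=\sum_{j=0}^r\sqrt{n_j}\,E_{\alpha_j},\qquad \Lambda^\dagger=\sum_{j=0}^r\sqrt{n_j}\,E_{-\alpha_j},\qquad \partial_\pm=\partial_x\pm\partial_t .$$
For a field $q(x,t)\in\mathfrak h$, the Lax operators [1, 2] are $\partial_\pm-A_\pm$, where
$$A_+=\partial_+q+\lambda\Lambda,\qquad A_-=\lambda^{-1}e^{\operatorname{ad}q}\Lambda^\dagger. \tag{1}$$
They commute exactly when
$$q_{tt}-q_{xx}=\sum_{j=0}^r n_j\alpha_je^{-(\alpha_j,q)}. \tag{2}$$
We use laboratory coordinates, so $p=q_t$, and the Hamiltonian density is
$$\mathcal H=\tfrac12(p,p)+\tfrac12(q_x,q_x)+\mathcal V(q),\qquad \mathcal V(q)=\sum_{j=0}^r n_je^{-(\alpha_j,q)}-h .$$

Real Hamiltonian forms were introduced in [3]. Gerdjikov and Grahovski [4] constructed one nonstandard RHF of (2) for $\mathbf E_6$ and one for $\mathbf E_7$. Further examples and spectral theory are in [5, 6]. Reality conditions given by diagram symmetries go back to Evans [7]. Forms with signs attached to the nodes are known for Toda lattices [8], and McIntosh [9] classified them for the elliptic Toda equations.

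The forms in [4] have indefinite energy, so energy conservation does not control their solutions. Khastgir and Sasaki [10] found complex $\mathbf A_r$ solutions that become singular, but those data are small only on a bounded interval. The dispersive stability results reviewed in [11] need localized data and do not cover a quadratic nonlinearity on the line.

We prove the following for every $\mathfrak g$.

1. The RHF are classified by a diagram involution $\sigma$ together with signs on its fixed nodes (Theorem 2). There are 24 forms for $\mathbf E_6$ and 84 for $\mathbf E_7$.
2. Only the standard real ATFT and the sine-Gordon model have global solutions for all smooth data (Theorem 3).
3. **The vacuum of an RHF is stable in $H^1\times L^2$ if and only if $\sigma$ belongs to the Weyl group** (Theorems 4 and 5).

The first result combines the ingredients of [4, 7] and [8, 9], and shows that there are no others. The third is the main result. To our knowledge, nonlinear stability had not been decided for any RHF of an ATFT with indefinite kinetic energy.

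Several ideas are borrowed. Extra integrals were used to control mechanical systems of indefinite energy in [12]. Conserved norms were built from transmission coefficients for the NLS and KdV equations in [13, 14]. Our unstable solutions adapt the mechanism that Genoud [15] used for the nonlocal NLS equation.

## 2 The reduction group

Let $X\mapsto\bar X$ be the antilinear automorphism that fixes $\mathbb E$ and all $E_\alpha$. Let $\dagger$ be the antilinear anti-automorphism that fixes $\mathbb E$ and has $E_\alpha^\dagger=E_{-\alpha}$. Put $|X|^2=(X^\dagger,X)$. The Coxeter automorphism $C$ is the inner automorphism with $CE_{\pm\alpha_j}=\omega^{\pm1}E_{\pm\alpha_j}$, where $\omega=e^{2\pi i/h}$. Its fixed subalgebra is $\mathfrak h$.

We use two classical facts.

* The element $\Lambda$ is regular semisimple, and $C$ acts on its centralizer $\mathfrak t$ as a Coxeter element [16].
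* For $r\ge2$, a Coxeter element rotates a unique real plane through $2\pi/h$. Any two roots orthogonal to the same nonzero vector of that plane are proportional or orthogonal [17, §§3.17–3.19].

Since $[\Lambda,\Lambda^\dagger]=0$, the Cartan subalgebra $\mathfrak t$ is stable under $\dagger$. Let $\Delta\subset\mathfrak t$ be its root system. Choose root vectors with $e_\beta^\dagger=e_{-\beta}$ and $[e_\beta,e_{-\beta}]=\beta$, and write $X_\beta$ for the component of $X$ along $e_\beta$. Set
$$z_\beta=(\beta,\Lambda)\neq0,\qquad m_\beta=|z_\beta|,\qquad \lambda_\beta=im_\beta/z_\beta .$$
The plane above is $\{\lambda\Lambda+\bar\lambda\Lambda^\dagger\}$. Hence
$$\beta\ne\gamma,\quad\lambda_\beta=\lambda_\gamma\quad\Longrightarrow\quad(\beta,\gamma)=0. \tag{3}$$

A Coxeter element has no nonzero fixed vector, so $\mathfrak h\perp\mathfrak t$ and $q=\sum q_\beta e_\beta$. The mass matrix $\mathsf Mq=\sum n_j(\alpha_j,q)\alpha_j=[\Lambda^\dagger,[\Lambda,q]]$ multiplies $q_\beta$ by $m_\beta^2$, as in [18].

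The vacuum solution of the linear system (1) is $e^\Theta$, where
$$\Theta(\lambda)=xU_0+tV_0,\qquad U_0=\tfrac12(\lambda\Lambda+\lambda^{-1}\Lambda^\dagger),\qquad V_0=\tfrac12(\lambda\Lambda-\lambda^{-1}\Lambda^\dagger).$$

Let $\operatorname{Aut}\pi_{\mathfrak g}$ be the group of isometries of $\mathbb E$ that permute $\pi_{\mathfrak g}$. These preserve the $n_j$. Take $\sigma\in\operatorname{Aut}\pi_{\mathfrak g}$ with $\sigma^2=1$. We call $\sigma$ *inner* if it lies in the Weyl group and *outer* otherwise. Outer involutions exist only for simply laced $\mathfrak g$.

By the isomorphism theorem, $\sigma$ lifts to an automorphism sending $E_{\pm\alpha_j}$ to $E_{\pm\sigma\alpha_j}$ for $j\ge1$. The lift commutes with the bar and with $\dagger$, so the same formula holds for $j=0$ up to a sign. If that sign is $+$, put $c=1$. Otherwise choose $c$ with $c^h=-1$. Composing with an element of the compact torus gives a lift $\hat\sigma$ with
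$$\hat\sigma E_{\pm\alpha_j}=c^{\pm1}E_{\pm\sigma\alpha_j},\qquad j=0,\dots,r .$$
It commutes with $C$ and preserves $\mathfrak t$. It is an inner automorphism exactly when $\sigma$ is inner.

Put $\tau X=\hat\sigma\bar X$. Then $\tau^2=1$ and $\tau C\tau=C^{-1}$, so $C$ and $\tau$ generate a dihedral reduction group $\mathbb D_h$ in the sense of [1]. It acts on the spectral parameter by $C\lambda=\omega\lambda$ and $\tau\lambda=c\bar\lambda$, and
$$g\,\Theta(\lambda)=\Theta(g\lambda),\qquad g\in\mathbb D_h. \tag{4}$$

**Lemma 1.** (a) *If $\sigma$ is inner, there are signs $s_\beta=\pm1$ such that $(\tau X)_{-\beta}=s_\beta\overline{X_\beta}$ for all $X\in\mathfrak h$.*

(b) *If $\sigma$ is outer, there is $\gamma\in\Delta$ such that $g\gamma\ne-\gamma$ for every antilinear $g\in\mathbb D_h$.*

*Proof.* (a) Since $\Lambda$ is not nilpotent, some basic invariant polynomial does not vanish on it. Its degree is at most $h$, and $C\Lambda=\omega\Lambda$ forces the degree to equal $h$. Invariance under the inner automorphism $\hat\sigma$ gives $c^h=1$, so $c=1$.

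Thus $\hat\sigma^2=1$, and $\hat\sigma$ acts on $\mathfrak t$ as a Weyl group element fixing the regular vector $\Lambda$. That element is the identity. Hence $\hat\sigma e_{\pm\beta}=s_\beta e_{\pm\beta}$ with $s_\beta=\pm1$. The claim follows because $\tau X=\hat\sigma X^\dagger$ on $\mathfrak h$.

(b) Since $z_{C^k\beta}=\omega^{-k}z_\beta$, every $C$-orbit $O\subset\Delta$ has $h$ elements. For $\beta\in O$, the vector $\sum_kC^ke_\beta$ lies in $\mathfrak h$ and has nonzero components exactly along $O$. The automorphism $\phi X=-\bar X^\dagger$ preserves $\mathfrak t$ and equals $-1$ on $\mathfrak h$. Therefore $\phi O=O$, and $-\tau O=\hat\sigma\phi O=\hat\sigma O$.

Suppose that $\hat\sigma$ preserves every orbit. If $\hat\sigma\beta=C^k\beta$, then $z_{\hat\sigma\beta}=c^{-1}z_\beta$ gives $\omega^k=c$, so $k$ is independent of $\beta$. Then $C^{-k}\hat\sigma$ fixes $\mathfrak t$ pointwise and is inner, a contradiction. So some orbit $O$ is disjoint from $-\tau O$, and any $\gamma\in O$ will do. ∎

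## 3 Spectral properties of the Lax operator

In this section $u=(q,p)$ is complex, smooth and compactly supported. It is also small in the norm
$$\|u\|^2=\int\big(|p|^2+|q_x|^2+|\mathsf M^{1/2}q|^2\big)\,dx,$$
which is equivalent to that of $H^1\times L^2$ and controls $\sup|q|$. A hat on a function denotes its unitary Fourier transform. Define
$$a^\pm=p\pm i(\mathsf M-\partial_x^2)^{1/2}q,\qquad N_\beta(k)=\hat a^+_\beta(k)\,\hat a^-_{-\beta}(-k),\qquad \Omega_\beta=(k^2+m_\beta^2)^{1/2}.$$
We shall extend each $\int N_\beta\,dk$ to an integral of motion of (2).

### 3.1 Transmission coefficients

The spatial part of (1) is
$$\psi_x=(U_0+W)\psi,\qquad W=\tfrac12(q_x+p)+\tfrac1{2\lambda}(e^{\operatorname{ad}q}-1)\Lambda^\dagger. \tag{5}$$
Put $\rho=|\lambda|$ and $\mu_\beta=(\beta,U_0)$. Then $\operatorname{Re}\mu_\beta=\frac12(\rho+\rho^{-1})\operatorname{Re}(\lambda z_\beta/\rho)$.

Fix $\eta>0$ smaller than all nonzero angles between the points $\lambda_\beta$, and restrict $\lambda$ to the half-lines $\mathbb R_+\lambda_\gamma e^{\pm i\eta}$, $\gamma\in\Delta$. Constants in this section depend only on $\mathfrak g$ and $\eta$. On each half-line, the roots with $\operatorname{Re}\mu_\beta>0$ form a positive system $\Delta_+$. They satisfy $\operatorname{Re}\mu_\beta\ge d(\rho+\rho^{-1})$ for some $d>0$.

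Let $\varpi$ be a fundamental weight for $\Delta_+$. Give the corresponding irreducible module the Hermitian product for which $\dagger$ is the adjoint, and let $v$ be a unit highest vector. Let $\psi$ be the solution of (5) equal to $e^{xU_0}v$ to the left of the support. To the right of the support put
$$T_\varpi(\lambda)=\langle v,e^{-xU_0}\psi\rangle .$$

This number is conserved by (2). Indeed, let $\Psi=e^{t(\varpi,V_0)}\psi$. The function $\Psi_t-\frac12(A_+-A_-)\Psi$ solves (5) and vanishes on the left, so it vanishes everywhere. Hence $e^{-\Theta}\Psi$ is constant on the right, and its component along $v$ is $T_\varpi$.

To estimate $T_\varpi$, first let $\rho\ge1$. Let $W_1$ and $W_2$ be the linear and quadratic parts of $W$ in $u$. Then $\|W\|_2\lesssim\|u\|$ and $\|W-W_1\|_2\lesssim\rho^{-1}\|u\|^2$.

Write $\psi=e^{x(\varpi,U_0)+\varphi}(v+w)$ with $w\perp v$, and let $\Pi$ be the orthogonal projection onto $v^\perp$. Equation (5) becomes
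$$\varphi_x=\langle v,W(v+w)\rangle,\qquad w_x=Dw+\Pi W(v+w)-\varphi_xw,$$
where $D=U_0-(\varpi,U_0)$, and $\varphi$ and $w$ vanish on the left. On $v^\perp$ we have $|e^{xD}|\le e^{-d\rho x}$ for $x\ge0$. So, as long as $|w|\le1$,
$$|w(x)|\lesssim\int_{-\infty}^xe^{-d\rho(x-y)}|W(y)|\,dy .$$
For small $\|u\|$, Young's inequality and continuity show that $w$ exists on the whole line, with
$$\|w\|_\infty\lesssim\rho^{-1/2}\|u\|,\qquad \|w\|_2\lesssim\rho^{-1}\|u\| .$$
In particular $T_\varpi\neq0$. Its logarithm $\varphi(+\infty)$ is continuous in $u$ and vanishes at $u=0$.

Since $W_1$ has no component in $\mathfrak t$, we have $W_1v\perp v$. Let $w_1$ solve $w_{1,x}=Dw_1+W_1v$ and vanish on the left. The same inequality gives
$$\|w-w_1\|_2\lesssim\rho^{-1}\big(\|W-W_1\|_2+\|W\|_2\|w\|_\infty\big)\lesssim\rho^{-3/2}\|u\|^2 .$$

Define $\ell(\lambda)\in\mathfrak t$ by $(\varpi,\ell)=\log T_\varpi$ for all fundamental weights $\varpi$. Integrating $\varphi_x$, we obtain
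$$\ell(\lambda)=\ell_2(\lambda)+\lambda^{-1}Y+O(\rho^{-3/2}\|u\|^3),\qquad\rho\ge1. \tag{6}$$
Here $(\varpi,\ell_2)=\int\big[(\varpi,W_2)+\langle v,W_1w_1\rangle\big]dx$. The vector $Y$ is the $\mathfrak t$-component of $\lambda\int(W-W_1-W_2)\,dx$, and it does not depend on $\lambda$.

For $\rho\le1$, replace $\psi$ by $e^{-q}\psi$. This leaves $T_\varpi$ unchanged and replaces $W$ by $\frac12(p-q_x)+\frac\lambda2(e^{-\operatorname{ad}q}-1)\Lambda$. The same estimates, with decay rate $d$, give
$$\ell(\lambda)=\ell_2(\lambda)+O(\|u\|^3),\qquad\rho\le1. \tag{7}$$
The formula for $\ell_2$ still applies, because at fixed $\lambda$ both computations give the quadratic Taylor term of $\ell$ at $u=0$.

### 3.2 The quadratic term

We have $(W_1)_\beta=\frac12(q_{\beta,x}+p_\beta-\lambda^{-1}\bar z_\beta q_\beta)$. The $\mathfrak t$-component of $W_2$ is $\frac1{2\lambda}\sum_{\beta\in\Delta_+}\bar z_\beta q_\beta q_{-\beta}\,\beta$. Also $\langle v,e_\beta e_{-\beta}v\rangle=(\varpi,\beta)$ for $\beta\in\Delta_+$. Hence
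$$\ell_2=\sum_{\beta\in\Delta_+}\beta\int\Big[(W_1)_\beta\,(\partial_x+\mu_\beta)^{-1}(W_1)_{-\beta}+\frac{\bar z_\beta}{2\lambda}q_\beta q_{-\beta}\Big]dx .$$

Fix $\beta$ and write $\zeta=\lambda z_\beta$, $m=m_\beta$, $\Omega=\Omega_\beta$. Let $Q,P$ stand for $\hat q_\beta(k),\hat p_\beta(k)$, and let $Q',P'$ stand for $\hat q_{-\beta}(-k),\hat p_{-\beta}(-k)$. In Fourier variables the integrand is
$$\frac{\big(P+(ik-m^2/\zeta)Q\big)\big(P'-(ik-m^2/\zeta)Q'\big)}{2(\zeta+m^2/\zeta-2ik)}+\frac{m^2QQ'}{2\zeta}.$$
This rational function of $\zeta$ vanishes at infinity, and its poles at $0$ cancel. Its remaining poles are $\zeta=i(k\pm\Omega)$. There $ik-m^2/\zeta=\pm i\Omega$, so the residues are $\frac{\Omega\pm k}{4\Omega}N_{\pm\beta}(\pm k)$. Replacing $(\beta,k)$ by $(-\beta,-k)$ in the second partial fraction gives
$$\ell_2(\lambda)=\sum_{\beta\in\Delta}\beta\int\frac{\Omega_\beta+k}{4\Omega_\beta}\,\frac{N_\beta(k)\,dk}{\lambda z_\beta-i(\Omega_\beta+k)}. \tag{8}$$
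This expression is the same on all the half-lines.

### 3.3 Separating the roots

Put $\xi_\gamma=\gamma/(\gamma,\gamma)$ and
$$K_\gamma=\frac{m_\gamma}{2\pi}\int_0^\infty\Big(\xi_\gamma,\;e^{-i\eta}\ell(\rho\lambda_\gamma e^{-i\eta})-e^{i\eta}\ell(\rho\lambda_\gamma e^{i\eta})\Big)\,d\rho .$$
The term $Y/\lambda$ cancels in the integrand. The remainders in (6) and (7) contribute $O(\|u\|^3)$.

For the quadratic part put $y=(\Omega_\beta+k)\lambda_\beta/(m_\beta\lambda_\gamma)$. Then
$$\frac1{2\pi i}\int_0^\infty\Big(\frac1{\rho-ye^{i\eta}}-\frac1{\rho-ye^{-i\eta}}\Big)d\rho=\begin{cases}1-\eta/\pi,&\lambda_\beta=\lambda_\gamma,\\-\eta/\pi,&\lambda_\beta\neq\lambda_\gamma.\end{cases}$$
The integral of the absolute value is finite and independent of $|y|$, so we may interchange the integrals over $\rho$ and $k$. Using (3) and (8), we find
$$K_\gamma=I_\gamma-\frac\eta\pi\sum_{\beta\in\Delta}(\xi_\gamma,\beta)\frac{z_\gamma}{z_\beta}I_\beta+O(\|u\|^3),\qquad I_\beta=\int\frac{\Omega_\beta+k}{4\Omega_\beta}N_\beta\,dk .$$

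The matrix multiplying $\eta/\pi$ depends only on $\mathfrak g$. We may therefore fix $\eta$ so small that this linear system is invertible. Suitable linear combinations $\tilde I_\beta$ of the conserved quantities $K_\gamma$ then equal $I_\beta+O(\|u\|^3)$.

Finally, the reflection $\check u(x)=u(-x)$ preserves (2) and the norm, and it sends $N_\beta(k)$ to $N_\beta(-k)$. Put $H_\beta(u)=2\tilde I_\beta(u)+2\tilde I_\beta(\check u)$. We have proved the following.

**Theorem 1.** *There are $\epsilon_0>0$ and functionals $H_\beta$, $\beta\in\Delta$, on the complex data $u\in C_c^\infty$ with $\|u\|<\epsilon_0$, such that*
$$H_\beta(u)=\int N_\beta(k)\,dk+O(\|u\|^3).$$
*They are constant along each solution of (2) while it stays in this set. Both $\epsilon_0$ and the implied constant depend only on $\mathfrak g$.*

## 4 Real Hamiltonian forms

### 4.1 Classification

A map of $\mathfrak h\times\mathfrak h$ acts on the fields $(q(x),p(x))$ point by point. A *symmetry* is a biholomorphic map that preserves the form $(dp\wedge dq)$ and the density $\mathcal H$. A *real structure* is an antiholomorphic involution that sends both to their complex conjugates.

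An RHF is the restriction of the ATFT to fields with values in the fixed set of a real structure. Two RHF are *equivalent* if their real structures are conjugate by a symmetry. The maps may be nonlinear and may mix $q$ with $p$.

Let $(q,p)\mapsto(Q,P)$ be a symmetry. The terms of $\mathcal H$ quadratic in derivatives give $(dQ,dQ)=(dq,dq)$. In orthonormal coordinates this says $Q_q^TQ_q=1$ and $Q_q^TQ_p=0$, so $Q$ depends only on $q$. The tensor $(\partial_i\partial_kQ,\partial_jQ)$ is symmetric in $i,k$ and antisymmetric in $i,j$, hence zero. Thus $Q=\sigma q+q_0$ with $\sigma$ complex orthogonal.

The symplectic condition now gives $P=\sigma p+P_0(q)$. The terms of $\mathcal H$ linear in $p$ give $P_0=0$. There remains the condition $\mathcal V(\sigma q+q_0)=\mathcal V(q)$. By linear independence of exponentials, it is equivalent to
$$\sigma\in\operatorname{Aut}\pi_{\mathfrak g},\qquad q_0\in2\pi i\mathcal L,\qquad \mathcal L=\{b\in\mathbb E:(\alpha_j,b)\in\mathbb Z\text{ for all }j\}.$$

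A real structure composed with complex conjugation is a symmetry. So the real structures are exactly the maps
$$(q,p)\mapsto(\sigma\bar q+2\pi ib,\ \sigma\bar p),\qquad \sigma^2=1,\quad b\in\mathcal L,\quad\sigma b=b .$$
Conjugation by the translation $2\pi ib'$, $b'\in\mathcal L$, replaces $b$ by $b+b'+\sigma b'$.

The coordinates $b_j=(\alpha_j,b)$ identify $\mathcal L$ with the integer solutions of $\sum n_jb_j=0$. Let $F$ be the set of nodes fixed by $\sigma$. The signs $\varepsilon_j=(-1)^{b_j}$, $j\in F$, are unchanged by translations and satisfy
$$\prod_{j\in F}\varepsilon_j^{\,n_j}=1. \tag{9}$$

These signs determine $b$ up to translations. Indeed, suppose $b_j$ is even on $F$. Choose integers with $b'_j+b'_{\sigma j}=b_j$. Then $2\sum n_jb'_j=0$, so $b'\in\mathcal L$.

All signs obeying (9) occur. Choose integers $b_j$ of the required parities on $F$, and put $b_j=0$ elsewhere. Then $\sum n_jb_j=2s$ is even. Subtracting $s$ from $b_0$ and then from $b_{\sigma0}$ gives the required $b$.

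The fixed set consists of $q=\pi ib+q_++iq_-$ and $p=p_++ip_-$, where $q_\pm,p_\pm$ lie in the eigenspaces $\mathbb E_\pm$ of $\sigma$. The numbers $(\alpha_j,q_-)$, one for each exchanged pair of nodes, are coordinates on $\mathbb E_-$. Shifting them by multiples of $\pi$ removes the signs on those pairs. This proves the following.

**Theorem 2.** *The equivalence classes of RHF correspond bijectively to the $\operatorname{Aut}\pi_{\mathfrak g}$-orbits of pairs $(\sigma,\varepsilon)$, where $\sigma^2=1$ and $\varepsilon:F\to\{\pm1\}$ satisfies (9). The density is*
$$\mathcal H^{\mathbb R}=\tfrac12\big(|p_+|^2+|q_{+,x}|^2\big)-\tfrac12\big(|p_-|^2+|q_{-,x}|^2\big)+\mathcal V^{\mathbb R},$$
$$\mathcal V^{\mathbb R}=\sum_{j\in F}\varepsilon_jn_je^{-(\alpha_j,q_+)}+\sum_{j\notin F}n_je^{-(\alpha_j,q_+)}\cos(\alpha_j,q_-)-h .$$

By the *vacua* of (2) we mean the points $q\in2\pi i\mathcal L$, $p=0$. An RHF contains one exactly when $b\in(1+\sigma)\mathcal L$, that is, when all $\varepsilon_j=1$. It is then equivalent to the form with phase space
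$$\mathcal M_\sigma=\{(q,p)\in H^1\times L^2:\ \sigma\bar q=q,\ \sigma\bar p=p\}.$$

We shall use the standard local theory of semilinear wave equations on the line. Equation (2) is locally well posed in $H^1\times L^2$, with an existence time bounded below in terms of $\|u\|$. The flow preserves smoothness and the reality conditions, and it has propagation speed one.

### 4.2 Large data

For the standard form ($\sigma=1$, $\varepsilon\equiv1$), the density $\mathcal H^{\mathbb R}$ is a positive kinetic term plus a nonnegative potential. For the sine-Gordon form ($\mathbf A_1$, $\sigma=-1$), the same is true of $-\mathcal H^{\mathbb R}$. In both cases the energy inequality in light cones bounds local $H^1\times L^2$ norms, so all smooth solutions are global.

Take any other form, and extend $\varepsilon$ by $-1$ to the nodes outside $F$. Then $\varepsilon_j=-1$ for some $j$; put $S=\{j,\sigma j\}$. The fixed set contains a point $q^0$ with $e^{-(\alpha_k,q^0)}=\varepsilon_k$ for all $k$. The field $q=q^0+\sum\varphi_k(t)\alpha_k$ solves (2) if
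$$\ddot\varphi_k=n_k\varepsilon_k\exp\Big(-\sum_l(\alpha_k,\alpha_l)\varphi_l\Big).$$
Take $\varphi(0)=0$, with $\dot\varphi_k(0)=-N$ on $S$ and $\dot\varphi_k(0)=0$ elsewhere, where $N>0$. The solution is real and $\sigma$-symmetric, so it belongs to the RHF. Moreover $y=-\varphi_j\ge0$ for $t\ge0$.

Distinct roots in $\pi_{\mathfrak g}$ have nonpositive products. So for $k\notin S$, the acceleration $\ddot\varphi_k$ is bounded independently of $N$ while $\max_{l\notin S}|\varphi_l|\le1$. This last bound therefore holds, as long as the solution exists, up to a time $t_0\in(0,1]$ independent of $N$.

On that interval $\ddot y\ge ae^{\kappa y}$, where $a>0$ is independent of $N$ and $\kappa=\sum_{l\in S}(\alpha_j,\alpha_l)$. Here $\kappa>0$, because $\alpha_{\sigma j}=-\alpha_j$ occurs only for the sine-Gordon form. Hence
$$\dot y^2\ge N^2+\frac{2a}{\kappa}(e^{\kappa y}-1).$$
For large $N$, the function $y$ reaches infinity before $t_0$. By finite propagation speed, all smooth data that agree with these on $[-1,1]$ also blow up.

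**Theorem 3.** *An RHF has a global smooth solution for all smooth data if and only if it is the standard form or the sine-Gordon form. In every other $\mathcal M_\sigma$, some smooth compactly supported data blow up in finite time.*

### 4.3 Small data for inner forms

Let $\sigma$ be inner, and let $u\in\mathcal M_\sigma\cap C_c^\infty$ be small. Then $a^-=\tau a^+$, and Lemma 1(a) gives $N_\beta=s_\beta|\hat a^+_\beta|^2$. The functions $a^\pm$ have equal norms, so the parallelogram law gives $\|a^+\|_2=\|u\|$. By Theorem 1,
$$\sum_{\beta\in\Delta}s_\beta H_\beta(u)=\|u\|^2+O(\|u\|^3). \tag{10}$$
The real part of (10) is thus an integral of motion that is positive definite near the vacuum.

As long as $\|u(t)\|\le2\|u(0)\|$, formula (10) gives $\|u(t)\|^2=\|u(0)\|^2+O(\|u(0)\|^3)$. For small data this implies $\|u(t)\|\le\frac32\|u(0)\|$. By continuity the estimate persists, and the solution is global. The constants do not depend on the support, so density and continuous dependence extend the estimate to all small data in $\mathcal M_\sigma$.

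**Theorem 4.** *Let $\sigma$ be inner. There are $\epsilon_1,K>0$, depending only on $\mathfrak g$, such that every $u(0)\in\mathcal M_\sigma$ with $\|u(0)\|\le\epsilon_1$ gives a global solution, and*
$$\big|\,\|u(t)\|^2-\|u(0)\|^2\big|\le K\|u(0)\|^3\qquad\text{for all }t\in\mathbb R .$$

## 5 Examples

We number the nodes as in [4], and write $w_j=e^{-(\alpha_j,q_+)}$ and $c_j=\cos(\alpha_j,q_-)$.

### 5.1 $\mathbf E_6^{(1)}$ Toda field theories

The group $\operatorname{Aut}\pi_{\mathfrak g}=S_3$ permutes the three legs of the diagram. For $\sigma=1$, each leg carries one of four sign patterns, and (9) fixes the central sign. This gives $\binom63=20$ forms.

All nontrivial involutions are conjugate to $\sigma=(1\,6)(3\,5)$. It gives four forms of kinetic signature $(4,2)$:
$$\mathcal V^{\mathbb R}=\varepsilon(w_0+3w_4)+2\varepsilon'w_2+2w_1c_1+4w_3c_3-12,\qquad\varepsilon,\varepsilon'=\pm1 .$$
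So there are 24 forms in all.

The form in [4] has $\varepsilon=\varepsilon'=1$. Its involution permutes the simple roots nontrivially and is therefore outer. Theorem 5 below shows that its vacuum is unstable.

### 5.2 $\mathbf E_7^{(1)}$ Toda field theories

For $\sigma=1$, condition (9) has 128 solutions, of which 32 are invariant under the diagram reflection. This gives $(128+32)/2=80$ forms.

The reflection $\sigma=(0\,7)(1\,6)(3\,5)$ gives four forms of signature $(4,3)$:
$$\mathcal V^{\mathbb R}=2\varepsilon w_2+4\varepsilon'w_4+2w_0c_0+4w_1c_1+6w_3c_3-18 .$$
So there are 84 forms in all.

The form in [4] again has $\varepsilon=\varepsilon'=1$. Every automorphism of the $\mathbf E_7$ root system lies in the Weyl group. By Theorem 4 the vacuum is stable, although three of the seven fields have negative kinetic energy.

### 5.3 The remaining algebras

The extended diagrams of $\mathbf G_2$, $\mathbf F_4$ and $\mathbf E_8$ have no symmetries. These algebras have 4, 16 and 256 forms respectively, all with positive kinetic energy. The indefinite models written for them in [6] use products of simple reflections that do not permute $\pi_{\mathfrak g}$. They are therefore not RHF in the sense of Section 4.1.

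The intersection of $\operatorname{Aut}\pi_{\mathfrak g}$ with the Weyl group is isomorphic to the centre of the simply connected group [19, Ch. VI, §2.3]. Hence stable forms with $\sigma\ne1$ exist exactly for $\mathbf A_{2n-1}$, $\mathbf B_r$, $\mathbf C_r$, $\mathbf D_r$ and $\mathbf E_7$.

## 6 Dressing method and outer forms

Let $\sigma$ be outer, so that $\mathfrak g$ is simply laced. Take $\gamma$ from Lemma 1(b) and put $m=m_\gamma$. We construct growing solutions by the dressing method of Zakharov and Shabat [20]. In this section $\eta$ tends to zero, and all constants are independent of it.

### 6.1 The elementary factor

Identify $\gamma,e_\gamma,e_{-\gamma}$ with the standard basis of $sl(2)$, and call their span $\mathfrak s$. Put $\lambda_1=\lambda_\gamma e^{-i\eta}$, $\lambda_2=\lambda_\gamma e^{2i\eta}$ and $\theta(\lambda)=(\gamma,\Theta(\lambda))$. The values $\theta_k=\theta(\lambda_k)$ are
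$$\theta_1=mx\sin\eta+imt\cos\eta,\qquad\theta_2=-mx\sin2\eta+imt\cos2\eta .$$
With $y=(\theta_1-\theta_2)/2$ and $\vartheta=(\theta_1+\theta_2)/2$, define
$$R=\frac1{\cosh y}\begin{pmatrix}\sinh y&e^{\vartheta}\\e^{-\vartheta}&-\sinh y\end{pmatrix}\in\mathfrak s,\qquad f(\lambda)=\frac12\log\frac{\lambda-\lambda_1}{\lambda-\lambda_2}. \tag{11}$$
The function $f$ is holomorphic off the segment $[\lambda_1,\lambda_2]$, with $f(\infty)=0$ and $f(0)=-3i\eta/2$.

The matrix $R$ has eigenvalues $1$ and $-1$, with eigenvectors
$$v_1=(e^{\theta_1/2},\,e^{-\theta_1/2})^T,\qquad v_2=(-e^{\theta_2/2},\,e^{-\theta_2/2})^T.$$
Define the matrix $G$ by $Gv_k=\lambda_kv_k$. Then $e^{fR}$ equals $\lambda-G$ up to a scalar factor independent of $x,t$. For $\partial=\partial_\pm$ it follows that
$$\big(\partial e^{fR}+e^{fR}\,\tfrac12\partial\theta\,\gamma\big)e^{-fR}=\big(-\partial G+(\lambda-G)\tfrac12\partial\theta\,\gamma\big)(\lambda-G)^{-1}. \tag{12}$$
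Differentiating $(\lambda_k-G)v_k=0$ shows that the first factor on the right annihilates $v_k$ at $\lambda=\lambda_k$. The residue of the second factor there has image $\mathbb Cv_k$. Hence (12) extends holomorphically to all $\lambda\ne0$.

### 6.2 The Riemann–Hilbert problem

Let $\Gamma$ be the union of circles of a fixed small radius around the points of $\mathbb D_h\lambda_\gamma$. We choose the radius so that the closed discs are disjoint and exclude $0$. For small $Z\in\mathfrak s$, define on the circle with centre $\lambda_*$
$$J(\lambda)=\prod_{g\in\mathbb D_h:\ g\lambda_\gamma=\lambda_*}\exp\operatorname{ad}\,g\Big(\frac{f(g^{-1}\lambda)}{f(0)}Z\Big). \tag{13}$$

This product has at most two factors, and they commute. Indeed, if $g\ne1$ fixes $\lambda_\gamma$, then $g$ is antilinear and $\lambda_\gamma z_{g\gamma}=\overline{\lambda_\gamma z_\gamma}=-im$. So $\lambda_{-g\gamma}=\lambda_\gamma$. By Lemma 1(b) and (3), the roots $\gamma$ and $g\gamma$ are orthogonal. Since $\mathfrak g$ is simply laced, $\mathfrak s$ and $g\mathfrak s$ commute. In particular $J(g\lambda)=gJ(\lambda)g^{-1}$ for all $g\in\mathbb D_h$.

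We seek $\chi(\lambda)\in\operatorname{End}\mathfrak g$, holomorphic off $\Gamma$, with $\chi(\infty)=1$ and $\chi_{\rm out}=\chi_{\rm in}J$ on $\Gamma$. With the circles oriented counterclockwise, this is the equation
$$\chi(\lambda)=1+\frac1{2\pi i}\oint_\Gamma\frac{\chi_{\rm in}(\mu)(J(\mu)-1)}{\lambda-\mu}\,d\mu .$$
The ratio $f/f(0)$ is bounded near its circle, uniformly in small $\eta$. The Cauchy projections are bounded on the Hölder space $C^{1/2}(\Gamma)$. So the Neumann series converges for $Z$ in a fixed ball. Its sum is a bounded analytic function of $(Z,\bar Z)$, treated as independent variables. By the Cauchy estimates, each of its derivatives is bounded uniformly in $\eta$ on a smaller ball.

We now apply Liouville's theorem to functions without a jump. The determinant of $\chi$ equals $1$, and hence the solution is unique. For $X,X'\in\mathfrak g$, the function $\chi[\chi^{-1}X,\chi^{-1}X']$ is constant, so $\chi(\lambda)\in\operatorname{Aut}\mathfrak g$. Uniqueness gives $\chi(g\lambda)=g\chi(\lambda)g^{-1}$.

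Consequently $\chi(0)=e^{\operatorname{ad}\Phi(Z)}$ for a unique small $\Phi(Z)\in\mathfrak g$, which is fixed by $C$ and $\tau$. That is, $\Phi\in\mathfrak h$ and $\sigma\bar\Phi=\Phi$. Moreover,
$$\Phi(Z)=\sum_{g\in\mathbb D_h}gZ+O(|Z|^2),\qquad\quad\Phi(Z)=0\quad\text{for }Z\in\mathbb C\gamma. \tag{14}$$
The first formula is the first term of the Neumann series, since each exponent in (13) is holomorphic outside its circle and vanishes at infinity. For the second, $Z\in\mathbb C\gamma$ gives $J\Lambda=\Lambda$. Then $\chi\Lambda=\Lambda$, so $\Phi\in\mathfrak h\cap\mathfrak t=0$.

Now put $Z=f(0)R(x,t)$ and $q=\Phi(Z)$, wherever $Z$ is small enough. Outside the discs define
$$B_\pm=(\partial_\pm\chi+\chi\operatorname{ad}\partial_\pm\Theta)\chi^{-1}.$$
The element $\Theta-\frac12\theta\gamma$ commutes with $\mathfrak s$. By (4), (12) and the commutativity of the factors, $(\partial_\pm J+J\operatorname{ad}\partial_\pm\Theta)J^{-1}$ extends holomorphically into each disc. The jump relation then shows that $B_\pm$ extend holomorphically to all $\lambda\neq0$.

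Since $\partial_+\Theta=\lambda\Lambda$ and $\partial_-\Theta=\lambda^{-1}\Lambda^\dagger$, the behaviour at $0$ and $\infty$ gives
$$B_+=\operatorname{ad}(\partial_+q+\lambda\Lambda),\qquad B_-=\operatorname{ad}(\lambda^{-1}e^{\operatorname{ad}q}\Lambda^\dagger).$$
The operators $\partial_\pm-B_\pm$ have the common invertible solution $\chi e^{\operatorname{ad}\Theta}$, so they commute. Thus $q$ solves (2) and satisfies $\sigma\bar q=q$.

### 6.3 Growth of the solution

Write $\operatorname{Im}y=\nu_-t$ and $\operatorname{Im}\vartheta=\nu_+t$, where $\nu_\pm=\frac m2(\cos\eta\pm\cos2\eta)$. As $\eta\to0$ we have $\nu_-\sim\frac34m\eta^2$ and $\nu_+\to m$. Put
$$A(t)=\frac{3\eta}{2\cos\nu_-t}.$$
Fix a small $\delta>0$, and let $t_*<\pi/(2\nu_-)$ be the positive time at which $A=\delta$.

We have
$$|\cosh y|\ge\cos(\nu_-t)\cosh(\operatorname{Re}y),\qquad|\operatorname{Re}\vartheta|\le\tfrac13|\operatorname{Re}y| .$$
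By (11), $|Z|\lesssim A(t)\le\delta$ on $\mathbb R\times[0,t_*]$. So $q$ is defined and smooth there.

The off-diagonal entries of $Z$, and all derivatives of $Z$ of positive order, decay exponentially in $x$. At $t=0$ each of them is $O(\eta e^{-m\eta|x|/2})$. By the second formula in (14) and the chain rule, the same holds for $q$ and all its derivatives. Hence $u(t)\in\mathcal M_\sigma$, and every Sobolev norm of $u(0)$ is $O(\eta^{1/2})$.

At $x=0$ we have $Z_{\pm\gamma}=-iA(t)e^{\pm i\nu_+t}$. Consider the component of $\sum_g gZ$ along $e_\gamma$.

* The identity contributes $Z_\gamma$.
* The other linear elements do not fix $\gamma$, so they can contribute only multiples of $Z_{-\gamma}$.
* By Lemma 1(b), the antilinear elements can contribute only multiples of $\overline{Z_\gamma}$.

Therefore, for some constant $c_*$,
$$q_\gamma(0,t)=-iA(t)\big(e^{i\nu_+t}+c_*e^{-i\nu_+t}\big)+O(A(t)^2).$$
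Every time interval of length $\pi/\nu_+$ contains a point where the bracket has modulus at least $1$. The interval on which $\delta/2\le A\le\delta$ has length at least $3\eta/(2\delta\nu_-)$, which tends to infinity as $\eta\to0$. So at some time in that interval,
$$|q(0,t)|\ge\delta/2-O(\delta^2)\ge\delta/4,$$
provided $\delta$ was chosen small enough. We have proved the following.

**Theorem 5.** *Let $\sigma$ be outer. There is $\delta_0>0$ such that, for every sufficiently small $\eta>0$, there is a solution in $\mathcal M_\sigma$ on an interval $[0,t_\eta]$, with $t_\eta=O(\eta^{-2})$, which is of Schwartz class in $x$ and satisfies*
$$\|u(0)\|_{H^{s+1}\times H^s}=O_s(\eta^{1/2})\quad\text{for every }s\ge0,\qquad|q(0,t_\eta)|\ge\delta_0 .$$
*In particular, the vacuum is Lyapunov unstable in $H^{s+1}\times H^s$ for every $s\ge0$.*

## 7 Conclusions

We have classified the pointwise real Hamiltonian forms of all untwisted affine Toda field theories and settled the stability of their vacua. All these vacua are linearly stable and have the same masses. Their nonlinear stability is decided by whether the diagram involution is inner, and the two exceptional models of [4] fall on opposite sides of this criterion.

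We have not treated twisted affine algebras, or involutions that are nonlocal or contain derivatives. Two questions remain open for the outer forms: whether the solutions of Theorem 5 eventually blow up, and whether smallness in an $L^1$-type norm restores stability.
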